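\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\let\ve=\varepsilon
\newcommand{\nn}{\mathbf{n}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\inn}{\mathrm{in}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of a sharp interface limit]
{A short proof of the sharp interface limit of a diffuse interface model for tumor growth}
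\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fei, Tao and Wang showed that a Cahn--Hilliard system for tumor growth has solutions which stay close, in classical norms, to a matched asymptotic expansion built on a smooth solution of the sharp interface model. We give a shorter, self-contained proof, valid in every $C^\ell$ norm. The spectral condition is derived from an explicit positive supersolution, with no analysis of eigenvalues. The expansion is produced by repeating two corrections, for which only leading terms have to be computed.
\end{abstract}
\maketitle

\section{Introduction}

We study the behavior for small $\ve>0$ of the system
\begin{equation}\label{model}
\begin{cases}
u^\ve_t-\Delta\mu^\ve=2\sigma^\ve+u^\ve-\mu^\ve&\text{in }\Omega\times(0,T),\\
\sigma^\ve_t-\Delta\sigma^\ve=-(2\sigma^\ve+u^\ve-\mu^\ve)&\text{in }\Omega\times(0,T),\\
\mu^\ve=-\ve\Delta u^\ve+\ve^{-1}f'(u^\ve)&\text{in }\Omega\times(0,T),\\
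u^\ve=u^\ve_0,\quad \sigma^\ve=\sigma^\ve_0&\text{on }\Omega\times\{0\},\\
\partial_\nn u^\ve=\partial_\nn\mu^\ve=\partial_\nn\sigma^\ve=0&\text{on }\partial\Omega\times(0,T),
\end{cases}
\end{equation}
with $f(u)=(u^2-1)^2$, in a smooth bounded domain $\Omega\subset\RR^N$ with outer normal $\nn$. The unknowns $u^\ve,\mu^\ve,\sigma^\ve$ describe the tumor phase, its chemical potential and a nutrient. Tumor and host tissue are separated by a layer of width of order $\ve$, which we take to be present from the start.

The limit $\ve\to0$ in tumor models has been studied by formal expansions \cite{HKNZ}, by $\Gamma$-convergence of gradient flows \cite{RS}, and with varifolds \cite{MR,RR}. Convergence in classical norms for \eqref{model} is due to Fei, Tao and Wang \cite{FTW}. They follow the method of Alikakos, Bates and Chen \cite{ABC} for the Cahn--Hilliard equation, which combines an approximate solution of high order with the spectral estimates of de Mottoni and Schatzman \cite{dMS} and Chen \cite{C}. Other constructions of approximate solutions are given in \cite{CCO,AM}. For the Allen--Cahn equation there is a short proof by relative entropy \cite{FLS}, but it controls energy norms only and does not seem to carry over directly to Cahn--Hilliard systems; see the recent discussion in \cite{AFLM}.

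The limit of \eqref{model} is the free boundary problem
\begin{equation}\label{sharp}
\begin{cases}
-\Delta\mu_*+\mu_*=2\sigma_*\pm1,\quad
\partial_t\sigma_*-\Delta\sigma_*+2\sigma_*=\mu_*\mp1&\text{in }\Omega_\pm,\\
[\mu_*]=[\sigma_*]=[\partial_\nu\sigma_*]=0,\quad[\partial_\nu\mu_*]=-2V,\quad\mu_*=\gamma\kappa&\text{on }\Gamma,\\
\partial_\nn\mu_*=\partial_\nn\sigma_*=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
The closed hypersurfaces $\Gamma_t$ form the set $\Gamma\subset Q:=\overline\Omega\times[0,T]$. It separates the interior phase $\Omega_-$ from the phase $\Omega_+$ adjacent to $\partial\Omega$. If $d$ is the signed distance to $\Gamma_t$, positive in $\Omega_+$, then $\nu=\nabla d$, $V=-d_t$ and $\kappa=-\Delta d$. Brackets denote the trace from $\Omega_+$ minus the trace from $\Omega_-$. The transition profile and the surface tension are
\[
\theta(z)=\tanh(\sqrt2z),\qquad\theta''=f'(\theta),\qquad
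\gamma=\frac12\int_\RR(\theta')^2dz=\frac12\int_{-1}^1\sqrt{2f(u)}\,du .
\]
We write $\Gamma(r)=\{(x,t)\in Q:\dist(x,\Gamma_t)<r\}$.

Our purpose is to give a simpler proof of the theorem of \cite{FTW}. We keep the plan of \cite{ABC} and change each of its three parts.

The first part is the spectral condition for $L=-\ve\Delta+\ve^{-1}f''(u^A)$, where $u^A$ is the approximate solution. In \cite{C,FTW} it rests on the first two eigenvalues and the first eigenfunction of a one-dimensional problem, on a cancellation in the first corrector, and on a further theorem leading from $L^2$ to $H^{-1}$. We use instead that $\partial_\nu u^A+K\ve$ is a positive supersolution outside the layer. Dividing by a positive supersolution is Jacobi's classical device (see \cite{AC} for its use with derivatives of Allen--Cahn solutions), and our choice is a linear counterpart of the barriers in \cite{C92}.

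The second part is the expansion. We do not write down a hierarchy of outer, inner and boundary layer equations, and no gluing of three expansions is needed. We work in one algebra of two-scale functions, in which a single fast variable serves both $\Gamma$ and $\partial\Omega$, and we remove the leading term of the residual repeatedly. Jump and boundary conditions are read off from weak limits. This way of organizing an expansion comes from geometric singular analysis; see \cite{G}. The identity $d=\ve z$ is exploited as in \cite{ABC}, and the interface is moved by a Hanzawa transformation \cite{H}, which corresponds to the shifted fast variable of \cite{CHL}.

The third part is the error estimate. One linear estimate, with the loss of a fixed power of $\ve$, and the contraction principle replace the nonlinear $L^p$ inequalities and the subsequent bootstrap. Absorbing such a loss by a residual of high order, and starting from data which vanish in the past, are familiar from nonlinear geometric optics \cite{Gu}. A reduction to the linearized system, with sharp weighted estimates, is also the strategy of \cite{AFLM}.

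No result on sharp interface limits is used below. In particular we prove the solvability of the linearized free boundary problem and the estimates in higher norms, for which \cite{FTW} refers to the arguments of \cite{ABC}. We take for granted only the basic theory of Sobolev spaces, smooth extension across a boundary \cite{Se}, and elliptic regularity for $1-\Delta$.

Approximate solutions are defined in Definition \ref{def:app}. They are two-scale expansions with $\ve$-independent coefficients, whose leading terms are given by $\theta$ and the solution of \eqref{sharp}. The result is the following.

\begin{Theorem}\label{main}
Let $(\mu_*,\sigma_*,\Gamma)$ be a smooth solution of \eqref{sharp} on $[0,T]$ with $\dist(\Gamma_t,\partial\Omega)>0$ for $t\in[0,T]$.
\begin{enumerate}
\item There are approximate solutions $(u^A,\mu^A,\sigma^A)$ of every order $k$.
\item Let $\ell\ge5$, and take any approximate solution of sufficiently large order $k\ge k_0(\ell,N)$. There are $\ve_0,C>0$ such that for each $0<\ve<\ve_0$ there are initial data $u_0^\ve,\sigma_0^\ve$ for which \eqref{model} has a unique classical solution on $Q$, and
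\[
\|u^\ve-u^A\|_{C^\ell(Q)}+\|\sigma^\ve-\sigma^A\|_{C^\ell(Q)}+\|\mu^\ve-\mu^A\|_{C^\ell(Q)}\le C\ve^\ell .
\]
\end{enumerate}
\end{Theorem}

The case $\ell=5$ contains \cite[Theorem 1.1]{FTW}, which is the bound $C\ve$ in $C^{4,1}\times C^{2,1}\times C^{2,1}$. We also obtain \cite[Corollary 1.2]{FTW}, with a rate.

\begin{Corollary}\label{cor}
For small fixed $\delta>0$ there is a smooth function $d^{(1)}$ such that these solutions satisfy
\begin{gather*}
\|u^\ve\mp1\|_{C(\Omega_\pm\setminus\Gamma(\delta))}+\big\|u^\ve-\theta\big(d/\ve+d^{(1)}\big)\big\|_{C(\Gamma(\delta))}\le C\ve,\\
\|\sigma^\ve-\sigma_*\|_{C(Q)}+\|\mu^\ve-\mu_*\|_{C(Q)}\le C\ve .
\end{gather*}
\end{Corollary}

\begin{Remark}
As in \cite[Section 2.4]{FTW}, the given classical solution is understood to be smooth: $\Gamma$ is $C^\infty$, and $\mu_*,\sigma_*$ are $C^\infty$ on $\overline{\Omega_\pm}$. The curvature condition is printed in \cite{FTW} with $2\gamma$ in place of $\gamma$. The solvability condition $\int(\mu_*-\kappa\theta')\theta'dz=0$ from which it is derived there gives $\gamma$, because $\int\theta'dz=2$. This is also the constant in \cite{RR}.
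\end{Remark}

Section \ref{sec:exp} sets up the two-scale functions and treats the leading order. Section \ref{sec:err} proves the spectral condition, Theorem \ref{main}(2) and Corollary \ref{cor}. The two corrections are given in Section \ref{sec:high}, and Section \ref{sec:con} deduces Theorem \ref{main}(1). An existence lemma which is used twice is proved in the Appendix.

Throughout, $\ve$ is small and constants do not depend on $\ve$ or $t$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\Omega)$. We put $A=1-\Delta$, with Neumann boundary condition. Thus for $v\in H^1(\Omega)$, $Av$ is the functional $\phi\mapsto(\nabla v,\nabla\phi)+(v,\phi)$ on $H^1(\Omega)$. The norm dual to $H^1(\Omega)$ is $\|v\|_{-1}=(A^{-1}v,v)^{1/2}$.

\section{Matched asymptotic expansion}\label{sec:exp}

Let $\Sigma=\Gamma\cup(\partial\Omega\times[0,T])$ and write $p=(x,t)$. We modify $d$ away from $\Gamma$ so that $d\in C^\infty(Q)$, $\pm d>0$ in $\Omega_\pm$, and $d=\dist(x,\partial\Omega)$ near $\partial\Omega$. Thus $\Sigma=\{d=0\}$. We keep the notation $\nu=\nabla d$. Fix $\delta$ so small that $\{|d|<3\delta\}$ is a tubular neighborhood of $\Sigma$ in which $d$ is the signed distance, and let $\pi$ be the normal projection of this neighborhood onto $\Sigma$ at fixed time.

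Fix $\zeta\in C_c^\infty(-2,2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-1,1]$. Let $\chi=\zeta(d/\delta)$ in $\Gamma(3\delta)$ and $\chi=0$ elsewhere. Let $\eta(z)=1-\zeta(z)$ for $z\ge0$ and $\eta(z)=0$ for $z\le0$.

\subsection{Outer and inner parts}

A smooth function of $z$ and of further variables \emph{decays} if, for some $\alpha>0$, the function and each of its derivatives are $O(e^{-\alpha|z|})$, uniformly in the further variables. A \emph{profile} is a smooth function $U(p,\ve,z)$ on $Q\times[0,\ve_0]\times\RR$, for some $\ve_0>0$, such that $U_z$ decays. Let $\CC$ be the set of all families
\[
a(p)=U\big(p,\ve,d(p)/\ve\big),\qquad U\text{ a profile}.
\]
This is an algebra. If $\partial$ is a derivative in $x$ or $t$, then $\ve\partial a$ has the profile $\ve\partial U+U_z\partial d$. Hence
\begin{equation}\label{size}
\ve\partial a\in\CC,\qquad\|a\|_{C^j(Q)}\le C_j\ve^{-j}\qquad(a\in\CC).
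\end{equation}
The \emph{outer} and \emph{inner parts} of $a$ are
\begin{align*}
a^\out(p)&=\lim_{\ve\to0}a(p)=U(p,0,\pm\infty),&&p\in\Omega_\pm,\\
a^\inn(p,z)&=\lim_{\ve\to0}a(x+\ve z\nu,t)=U(p,0,z),&&p\in\Sigma .
\end{align*}
The first limit holds in $C^\infty_{\rm loc}(Q\setminus\Sigma)$. In inner parts and their integrals, $z$ ranges over $\RR$ on $\Gamma$ and over $[0,\infty)$ on $\partial\Omega$. Both parts respect products, and
\[
(\ve\partial a)^\out=0,\qquad(\ve\partial a)^\inn=a^\inn_z\,\partial d .
\]
We call $b$ \emph{piecewise smooth} if its restrictions to $\Omega_\pm$ have extensions $b_\pm\in C^\infty(Q)$.

\begin{Lemma}\label{calculus}
{\rm(1)} If $a\in\CC$ and $a^\out=0$, then $a-W(p,d/\ve)\in\ve\CC$ for a decaying function $W(p,z)$. If also $a^\inn=0$, then $a\in\ve\CC$.

{\rm(2)} Let $b$ be piecewise smooth, and let $B(p,z)$, $p\in\Sigma$, be smooth with $B_z$ decaying. Assume that $B(p,\pm\infty)=b_\pm(p)$ on $\Gamma$, and that $B(p,\infty)=b_+(p)$ and $B_z(p,0)=0$ on $\partial\Omega$. Then there is $a\in\CC$ with $a^\out=b$, $a^\inn=B$ and $\partial_\nn a=0$.
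\end{Lemma}

\begin{proof}
(1) Put $W=U(p,0,z)-U(p,0,\infty)\eta(z)-U(p,0,-\infty)\eta(-z)$. The last two terms vanish for $z=d/\ve$, and $(U-U|_{\ve=0})/\ve$ is a profile. This proves the first claim. If $a^\inn=0$, then $W(\pi p,d/\ve)=0$. The function
\[
W_1(p,z)=\big(W(p,z)-\zeta(d/\delta)W(\pi p,z)\big)/d
\]
is smooth and decays, since the numerator vanishes on $\Sigma$. So $W(p,d/\ve)=dW_1(p,d/\ve)$ has the profile $\ve zW_1$.

(2) Let $P=b_+\eta(z)+b_-\eta(-z)$. Then $B-P$ decays for $p\in\Sigma$. On $\partial\Omega$ we extend it to a decaying function of $z\in\RR$. Take the profile $P(p,z)+\zeta(d/\delta)(B-P)(\pi p,z)$. Within distance $\ve$ of $\partial\Omega$ we have $a=B(\pi p,d/\ve)$, so $\partial_\nn a=0$.
\end{proof}

\subsection{Weak limits}

Let $\DD=\{\ve^{-1}a:a\in\CC,\ a^\out=0\}$. This is a $\CC$-module which contains all elements of $\CC$ and their first derivatives. By Lemma \ref{calculus}(1), each $F\in\DD$ has the form $b+\ve^{-1}W(p,d/\ve)$ with $b\in\CC$ and $W$ decaying. So $F$ has a piecewise smooth limit $F^\out$ off $\Sigma$. The substitution $d=\ve z$ shows that at each time $F$ converges weakly, as a measure on $\overline\Omega$, to
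\begin{equation}\label{weak}
\langle F\rangle=F^\out+\Big(\int(\ve F)^\inn dz\Big)dS_\Sigma ,
\end{equation}
where $dS$ denotes surface measure at that time. Lemma \ref{calculus}(1), applied to $\ve F$, gives
\begin{equation}\label{gain}
F\in\DD,\quad F^\out=0,\quad(\ve F)^\inn=0\qquad\Longrightarrow\qquad F\in\ve\DD .
\end{equation}

Let $b$ be continuous and piecewise smooth. A \emph{lift} of $b$ is an $a\in\CC$ with $a^\out=b$, $a^\inn=b|_\Sigma$ and $\partial_\nn a=0$. Lifts exist by Lemma \ref{calculus}(2), and every lift satisfies
\begin{equation}\label{lift}
\partial a\in\CC,\qquad Aa\in\DD,\qquad\langle Aa\rangle=Ab,\qquad|a-b|\le C\ve .
\end{equation}
Indeed, both parts of $\ve\partial a$ vanish, which gives the first two claims. So $\nabla a\to\nabla b$ boundedly and almost everywhere, which gives the third. The last one holds for the lift constructed above, because $b$ is Lipschitz, and any two lifts differ by an element of $\ve\CC$.

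\subsection{The leading order}

The residuals of a triple $(u,\mu,\sigma)$ in \eqref{model} are
\begin{align*}
R_1&=u_t+A\mu-2\sigma-u,\\
R_2&=\sigma_t+A\sigma+\sigma-\mu+u,\\
R_3&=-\ve\Delta u+\ve^{-1}f'(u)-\mu .
\end{align*}

\begin{Definition}\label{def:app}
A triple $(u,\mu,\sigma)\in\CC^3$ is an \emph{approximate solution of order} $k\ge0$ if:
\begin{enumerate}
\item[(i)] $\mu$ and $\sigma$ are lifts of $\mu_*$ and $\sigma_*$;
\item[(ii)] $\partial_\nn u=0$, $u^\out=\pm1$ in $\Omega_\pm$, $u^\inn=1$ on $\partial\Omega$, and $u^\inn=\theta(z+h_0)$ on $\Gamma$ for some $h_0\in C^\infty(\Gamma)$;
\item[(iii)] the functions $r_i=\ve^{-k}R_i$ satisfy $r_1,r_2\in\DD$ and $r_3\in\CC$.
\end{enumerate}
It is \emph{balanced} if in addition
\begin{equation}\label{balanced}
\langle r_1\rangle=\langle r_2\rangle=0,\qquad\int r_3^\inn u^\inn_z\,dz=0\quad\text{on }\Gamma .
\end{equation}
\end{Definition}

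By Lemma \ref{calculus}(1), condition (ii) implies
\begin{equation}\label{shape}
u-\Theta\in\ve\CC,\qquad\text{where}\quad\Theta=\chi\,\theta(d/\ve+h_0\circ\pi)\pm(1-\chi)\quad\text{in }\overline{\Omega_\pm}.
\end{equation}

\begin{Lemma}\label{zero}
There is a balanced approximate solution of order $0$.
\end{Lemma}

\begin{proof}
Take $u=\Theta$ with $h_0=0$, and any lifts $\mu,\sigma$. Then $R_1,R_2\in\DD$ by \eqref{lift}, and $R_3\in\CC$ because both parts of $\ve R_3$ vanish. Moreover
\[
\langle R_1\rangle=-2V\,dS_\Gamma+A\mu_*-2\sigma_*\mp1,\qquad
\langle R_2\rangle=\partial_t\sigma_*+A\sigma_*+\sigma_*-\mu_*\pm1 .
\]
For continuous piecewise smooth $b$, Green's formula reads $Ab=b-\Delta b-[\partial_\nu b]\,dS_\Gamma+\partial_\nn b\,dS_{\partial\Omega}$, with $\Delta b$ taken in each phase. So both limits vanish by \eqref{sharp}. Near $\Gamma$ we have $R_3=-\theta'(d/\ve)\Delta d-\mu$, and therefore $\int R_3^\inn\theta'dz=2\gamma\kappa-2\mu_*=0$.
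\end{proof}

\section{Spectral condition and error estimates}\label{sec:err}

In this section $(u^A,\mu^A,\sigma^A)$ is an approximate solution of order $k\ge1$. We put
\[
L=-\ve\Delta+\ve^{-1}f''(u^A),\qquad
L[v]=\int_\Omega\big(\ve|\nabla v|^2+\ve^{-1}f''(u^A)v^2\big)dx ,
\]
and we note that $f''\ge-4$ and $f''(\pm1)=8$.

\subsection{Spectral condition}

The next statement is a form of Chen's estimate \cite{C}.

\begin{Theorem}\label{spectral}
For $t\in[0,T]$ and $v\in H^1(\Omega)$ we have $L[v]\ge-C\|v\|_{-1}^2$.
\end{Theorem}

\begin{proof}
Fix $t$, and let $S_\lambda=\{x:\dist(x,\Gamma_t)<\lambda\ve\}$. By \eqref{shape} there is $\lambda_0\ge1$ such that $f''(u^A)\ge1$ outside $S_{\lambda_0}$.

\underline{Step 1.} \emph{A positive supersolution.} Let $\xi=\chi\nu$. Differentiating the definition of $R_3$ along $\xi$ gives
\[
L(\xi\cdot\nabla u^A)=\xi\cdot\nabla(\mu^A+R_3)-\ve\Delta\xi\cdot\nabla u^A-2\ve\nabla\xi:\nabla^2u^A .
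\]
The first two terms on the right lie in $\CC$ by \eqref{size}, \eqref{lift} and $R_3\in\ve\CC$. So does the third: since $\partial_\nu\xi=0$ on $\Sigma$, both parts of $\ve^2\nabla\xi:\nabla^2u^A$ vanish. Choose $K$ with $|L(\xi\cdot\nabla u^A)|\le K-1$, and set
\[
w=\xi\cdot\nabla u^A+K\ve .
\]
As $L(K\ve)=Kf''(u^A)$, we obtain
\begin{equation}\label{super}
Lw\ge1\quad\text{outside }S_{\lambda_0},\qquad Lw\ge1-5K\quad\text{in }S_{\lambda_0}.
\end{equation}
From \eqref{shape} we get, for some $\alpha>0$, for each fixed $\lambda$ and for small $\ve$,
\begin{equation}\label{wbounds}
|w|\le C\big(\ve^{-1}e^{-\alpha|d|/\ve}+\ve\big)\quad\text{in }\Omega,\qquad
\ve w\ge c_\lambda>0\quad\text{in }S_\lambda .
\end{equation}
Near $\partial\Omega$ we have $w=K\ve$. A nonpositive minimum of $w$ would thus be attained at an interior point outside $S_{\lambda_0}$. There $Lw\le0$, contrary to \eqref{super}. Hence $w>0$ in $\overline\Omega$.

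Write $v=wg$. Integration by parts and \eqref{super} give
\begin{equation}\label{jacobi}
L[v]=\int_\Omega\big(\ve w^2|\nabla g|^2+(Lw)wg^2\big)\ge D-5K\int_{S_{\lambda_0}}wg^2,
\end{equation}
where $D=\int_\Omega(\ve w^2|\nabla g|^2+wg^2)$.

\underline{Step 2.} \emph{A test function.} For $x\in\Gamma_t$ let $\bar g(x)=\frac1{2\ve}\int_{-\ve}^\ve g(x+r\nu)\,dr$, and put $\phi=\chi\,\bar g\circ\pi$. By \eqref{wbounds},
\[
\|\phi\|_{H^1(\Omega)}^2\le C\|\bar g\|_{H^1(\Gamma_t)}^2\le\frac C\ve\int_{S_1}\big(|\nabla g|^2+g^2\big)\le CD .
\]
Let $\lambda\ge\lambda_0$. Using \eqref{wbounds} again, and Poincar\'e's inequality on the normal segments, we find
\[
\int_{S_\lambda}w(g-\phi)^2\le C_\lambda\ve\int_{S_\lambda}|\nabla g|^2\le C_\lambda\ve^2D,\qquad
\int_{\Omega\setminus S_\lambda}w\phi^2\le C(e^{-\alpha\lambda}+\ve)D,
\]
with $C$ independent of $\lambda$. The Cauchy--Schwarz inequality now yields
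\begin{align*}
\int_{S_\lambda}wg^2&=\int_\Omega v\phi+\int_{S_\lambda}wg(g-\phi)-\int_{\Omega\setminus S_\lambda}wg\phi\\
&\le CD^{1/2}\|v\|_{-1}+\big(C_\lambda\ve+C(e^{-\alpha\lambda}+\ve)^{1/2}\big)D .
\end{align*}
Take $\lambda$ large and then $\ve$ small, so that the coefficient of $D$ is at most $1/(10K)$. Then \eqref{jacobi} gives $L[v]\ge\frac12D-CD^{1/2}\|v\|_{-1}\ge-C\|v\|_{-1}^2$.
\end{proof}

\subsection{Error estimates}

Write $(u^\ve,\mu^\ve,\sigma^\ve)=(u^A+v,\mu^A+\omega,\sigma^A+\rho)$. The first equation of \eqref{model}, with the boundary condition for $\mu^\ve$, says that
\begin{equation}\label{omega}
\omega=A^{-1}(2\rho+v-v_t-R_1).
\end{equation}
We use the unknown $y=(v,q)$, where $q=\rho+A^{-1}v$, and regard $\rho$ as an abbreviation for $q-A^{-1}v$. The remaining equations and boundary conditions are then equivalent to
\begin{equation}\label{linear}
\begin{cases}
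A^{-1}v_t+Lv-A^{-1}(2\rho+v)=G_1,\\
q_t+Aq+\rho-A^{-1}(2\rho+v)=G_2,\\
\partial_\nn v=\partial_\nn q=0,
\end{cases}
\end{equation}
with
\begin{equation}\label{G}
G_1=-A^{-1}R_1-R_3-\ve^{-1}(12u^Av^2+4v^3),\qquad G_2=-A^{-1}R_1-R_2 .
\end{equation}

To avoid compatibility conditions at $t=0$ we start slightly earlier. Let $I=[-2\ve^3,T]$ and fix an integer $j>\ell+1+(N+1)/2$. Let $Y_0$ consist of the smooth functions on $\overline\Omega\times I$ which vanish near $t=-2\ve^3$, and let $Y$ be its closure in $H^j(\Omega\times I)$. Then $Y$ is an algebra, and $H^{j-1}(\Omega\times I)\subset C^\ell$, with constants independent of $\ve$.

We extend $u^A$ and the $R_i$ to $t<0$ by Seeley's operator \cite{Se}, which preserves smoothness and is bounded in every $C^i$ norm. For $t<0$ we then multiply the $R_i$ by $\zeta(t/\ve^3)$. Since $R_i\in\ve^{k-1}\CC$, \eqref{size} gives
\begin{equation}\label{data}
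\|u^A\|_{C^j}+\|f''(u^A)\|_{C^j}\le C\ve^{-j},\qquad R_i\in Y_0,\qquad\|R_i\|_Y\le C\ve^{k-1-4j}.
\end{equation}

\begin{Lemma}\label{lem:linear}
For every $G\in Y_0^2$ the linear system \eqref{linear} has a unique solution $y\in Y_0^2$. It satisfies $\|y\|_Y\le C\ve^{-M}\|G\|_Y$, where $M\ge0$ depends only on $j$.
\end{Lemma}

\begin{proof}
From $f''\ge-4$ and $\|v\|^2\le\|v\|_{H^1}\|v\|_{-1}$ we get, for all $t\in I$,
\begin{equation}\label{crude}
L[v]\ge\tfrac12\ve\|v\|_{H^1}^2-C\ve^{-3}\|v\|_{-1}^2 .
\end{equation}
For $t\ge0$ we average this and Theorem \ref{spectral} with the weights $\ve^3$ and $1-\ve^3$. On $\VV=H^1(\Omega)^2$ the system \eqref{linear} therefore has the weak form $\fb(y_t,\cdot)+\fa_t(y,\cdot)=(G,\cdot)$, where
\[
\fb(y,y)=\|v\|_{-1}^2+\|q\|^2,\qquad\fa_t(y,y)\ge\tfrac12\ve^4\|y\|_{\VV}^2-\Lambda(t)\fb(y,y).
\]
Here $\Lambda=C$ for $t\ge0$ and $\Lambda=C\ve^{-3}$ for $t<0$. We have used that the terms of \eqref{linear} containing $\rho$ contribute at most $C\fb(y,y)$. Lemma \ref{abstract} gives a solution in $C^\infty(I;\VV)$, and elliptic regularity shows that it lies in $Y_0^2$. Since $\int_I\Lambda\,dt\le C$, testing with $y$ and Gronwall's inequality give uniqueness and
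\begin{equation}\label{energy}
\|y\|_{L^2(I;H^1)}\le C\ve^{-4}\|G\|_{L^2(I;L^2)} .
\end{equation}

Let $n_{l,i}=\|\partial_t^ly\|_{L^2(I;H^i)}$. The function $\partial_t^ly$ solves \eqref{linear} with the right side $\partial_t^lG-(\ve^{-1}[\partial_t^l,f''(u^A)]v,\,0)$. So \eqref{data} and \eqref{energy} give
\[
n_{l,1}\le C\ve^{-5-j}\Big(\|G\|_Y+\sum_{l'<l}n_{l',0}\Big),\qquad l\le j .
\]
Reading the same equations as Neumann problems for $\partial_t^lv$ and $\partial_t^lq$, and using that $A^{-1}:H^i\to H^{i+2}$ is bounded, we get
\[
n_{l,i+2}\le C\ve^{-2-j}\Big(\|G\|_Y+\sum_{l'\le l+1}n_{l',i}\Big),\qquad l+i+2\le j .
\]
Induction on $l$ in the first inequality, and then on $i$ in the second, bounds every $n_{l,i}$ with $l+i\le j$ as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(2)}]
Let $k\ge k_0:=2M+5j+4$ and $r=\ve^{M+j+2}$. Extend the solution operator of Lemma \ref{lem:linear} to $Y^2$ by continuity, and compose it with the map $y\mapsto G$ of \eqref{G}. On the ball $\|y\|_Y\le r$ the resulting map is bounded, in view of \eqref{data}, by
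\[
C\ve^{-M}\big(\ve^{k-1-4j}+\ve^{-1-j}r^2\big)\le C\ve r,
\]
and its Lipschitz constant is at most $C\ve^{-M-1-j}r=C\ve$. So it has a fixed point in this ball. By \eqref{omega}, the functions $v,\rho,\omega$ are $O(r)$ in $H^{j-1}(\Omega\times I)$, hence $O(\ve^\ell)$ in $C^\ell$. Their restrictions to $t\ge0$ give a classical solution of \eqref{model} with
\[
u_0^\ve=(u^A+v)(\cdot,0),\qquad\sigma_0^\ve=(\sigma^A+\rho)(\cdot,0).
\]

The difference of two classical solutions with the same data solves \eqref{linear} with $G=0$ and with $f''(u^A)$ replaced by a difference quotient of $f'$. This quotient is at least $-4$. So \eqref{crude} holds, and the difference vanishes by Gronwall's inequality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $d^{(1)}=h_0\circ\pi$, and combine Theorem \ref{main} with \eqref{shape} and the last bound in \eqref{lift}.
\end{proof}

\section{Matching the higher orders}\label{sec:high}

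\subsection{Correcting the profiles}

\begin{Proposition}\label{stepA}
If there is a balanced approximate solution of order $k\ge0$, then there is an approximate solution of order $k+1$.
\end{Proposition}

\begin{proof}
We add $\ve^{k+1}(a,b,c)$ to the given triple $(u,\mu,\sigma)$, where $a,b,c\in\CC$ satisfy the Neumann condition. This preserves (i) and (ii). Modulo $\ve\DD$, $\ve\DD$ and $\ve\CC$ respectively, the new residuals divided by $\ve^k$ are
\[
r_1-\ve\Delta b,\qquad r_2-\ve\Delta c,\qquad r_3-\ve^2\Delta a+f''(u)a .
\]
By \eqref{weak} and \eqref{balanced}, $r_i^\out=0$ and $\int(\ve r_i)^\inn dz=0$ on $\Sigma$ for $i=1,2$. In view of \eqref{gain} and Lemma \ref{calculus}(1), it suffices to achieve
\[
b^\inn_{zz}=(\ve r_1)^\inn,\quad c^\inn_{zz}=(\ve r_2)^\inn,\quad
8a^\out=-r_3^\out,\quad-a^\inn_{zz}+f''(u^\inn)a^\inn=-r_3^\inn .
\]

The function $-\int_z^\infty(\ve r_1)^\inn dz'$ decays, and on $\partial\Omega$ it vanishes at $z=0$. Let $b^\inn$ be its integral from $0$ to $z$. Lemma \ref{calculus}(2), with any piecewise smooth outer part having the matching traces, provides $b$. We obtain $c$ in the same way.

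For $a$, put $Z=-r_3^\inn$. By Lemma \ref{calculus}(2) we need a solution of $-B_{zz}+f''(u^\inn)B=Z$ such that $B_z$ decays, $B$ has the same limits at infinity as $Z/8$, and $B_z(0)=0$ on $\partial\Omega$. Subtract from $B$ the function $\frac18(Z(\infty)\eta(z)+Z(-\infty)\eta(-z))$, omitting the second term on $\partial\Omega$. This reduces the task to finding a decaying solution for decaying $Z$. The condition $\int Zu_z^\inn dz=0$ on $\Gamma$ is preserved, because $u_z^\inn$ solves the homogeneous equation.

On $\partial\Omega$ take $B(z)=\frac1{2\sqrt8}\int_\RR e^{-\sqrt8|z-z'|}Z(|z'|)\,dz'$. On $\Gamma$ translate $z$ so that $u^\inn=\theta$, and take
\[
B(z)=\theta'(z)\int_0^z\theta'(z')^{-2}\int_{z'}^\infty Z\theta'\,dz''\,dz' .
\]
The innermost integral equals $-\int_{-\infty}^{z'}Z\theta'dz''$, and $\theta'$ is comparable to $e^{-\sqrt8|z|}$. Thus $Z=O(e^{-\alpha|z|})$ with $\alpha<\sqrt8$ implies $B,B_z=O(e^{-\alpha|z|})$. Derivatives along $\Gamma$ fall on $Z$ only, and higher $z$-derivatives are given by the equation. So $B$ decays.
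\end{proof}

\subsection{Correcting the interface}

For a function $h$ on $\Gamma$ we always write $H=\chi\,h\circ\pi$. Then $\dot h:=H_t|_\Gamma$ is the derivative of $h$ along the normal trajectories of $\Gamma_t$. We say that $P$ is of \emph{lower order} if
\[
Ph=c_1\Delta H+c_2\cdot\nabla H+c_3H+c_4h\,dS_\Gamma
\]
with piecewise smooth $c_1,c_2,c_3$ and smooth $c_4$. The following lemma is proved in Section \ref{sec:lin}.

\begin{Lemma}\label{HS}
Let $P_1,P_2$ be of lower order and let $g\in C^\infty(\Gamma)$. Let each of $F_1,F_2$ be the sum of a piecewise smooth function and a smooth multiple of $dS_\Sigma$. Then there are $h\in C^\infty(\Gamma)$ and continuous piecewise smooth $m,s$ such that for $t\in[0,T]$
\begin{equation}\label{linHS}
\begin{cases}
2\dot h\,dS_\Gamma+Am-2s+P_1h=F_1,\\
s_t+As+s-m+P_2h=F_2,\\
m+\gamma(\Delta_\Gamma h+|\nabla\nu|^2h)=g\quad\text{on }\Gamma .
\end{cases}
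\end{equation}
\end{Lemma}

\begin{Proposition}\label{stepB}
If there is an approximate solution of order $k\ge1$, then there is a balanced one of order $k$.
\end{Proposition}

\begin{proof}
Let $(u,\mu,\sigma)$ be the given triple. Let $h\in C^\infty(\Gamma)$, and let $\hat m,\hat s$ be lifts of continuous piecewise smooth functions $m,s$, all to be chosen. Put
\[
X=H\nu,\qquad\Psi(x,t)=(x+\ve^kX,t),\qquad
(\tilde u,\tilde\mu,\tilde\sigma)=(u\circ\Psi,\ \mu\circ\Psi+\ve^k\hat m,\ \sigma+\ve^k\hat s).
\]
We have $\nu\circ\Psi=\nu$ and $d\circ\Psi=d+\ve^kH$. If $a$ has the profile $U$, then $a\circ\Psi$ has the profile $U(\Psi(p),\ve,z+\ve^{k-1}H)$. So composition with $\Psi$ preserves $\CC$, $\DD$, outer parts and weak limits. It replaces $z$ by $z+h$ in inner parts on $\Gamma$ if $k=1$, and leaves inner parts unchanged otherwise. As $\Psi$ is the identity near $\partial\Omega$, the new triple satisfies (i) and (ii).

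\underline{Step 1.} \emph{The new residuals.} By the chain rule,
\begin{align*}
Ja:={}&\ve^{-k}(a\circ\Psi-a)=\int_0^1X\cdot\nabla a(x+\tau\ve^kX,t)\,d\tau,\\
Ea:={}&\ve^{-k}\big(\Delta(a\circ\Psi)-(\Delta a)\circ\Psi\big)\\
={}&\Delta X\cdot(\nabla a)\circ\Psi+2\sum_i\nabla X_i\cdot(\nabla\partial_ia)\circ\Psi
+\ve^k\sum_{i,j}(\nabla X_i\cdot\nabla X_j)(\partial_i\partial_ja)\circ\Psi .
\end{align*}
The new residuals, divided by $\ve^k$, are exactly
\begin{align*}
\tilde r_1&=r_1\circ\Psi+X_t\cdot(\nabla u)\circ\Psi+A\hat m-2\hat s+2J\sigma-E\mu,\\
\tilde r_2&=r_2+\hat s_t+A\hat s+\hat s-\hat m+Ju-J\mu,\\
\tilde r_3&=r_3\circ\Psi-\hat m-\ve Eu .
\end{align*}
For $b\in\CC$ with profile $U$ we have
\begin{equation}\label{tangent}
\nabla X_i\cdot(\nabla b)\circ\Psi=\nabla X_i\cdot\nabla_xU+\ve^{-1}(\partial_\nu X_i)U_z,
\end{equation}
with $U$ evaluated at $(\Psi(p),\ve,d/\ve+\ve^{k-1}H)$. Since $\partial_\nu X=0$ near $\Sigma$, the last term lies in $\CC$ by Lemma \ref{calculus}(1) and has inner part zero. Thus \eqref{tangent} lies in $\CC$. Its inner part on $\Gamma$ is the derivative of $b^\inn$ along the tangent vector $\nabla X_i$, translated in $z$ if $k=1$.

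\underline{Step 2.} \emph{Their leading terms.} By \eqref{lift}, $\tilde r_1,\tilde r_2\in\DD$. Taking $b=\partial_i\mu$ in \eqref{tangent} shows that $E\mu\in\CC$, so $\langle E\mu\rangle$ is just its outer part. We also have $\langle\nabla u\rangle=2\nu\,dS_\Gamma$, and $X_t\cdot\nu=\dot h$ on $\Gamma$. Therefore
\begin{align*}
\langle\tilde r_1\rangle&=\langle r_1\rangle+2\dot h\,dS_\Gamma+Am-2s+P_1h,\\
\langle\tilde r_2\rangle&=\langle r_2\rangle+s_t+As+s-m+P_2h,
\end{align*}
with the lower order operators
\[
P_1h=2X\cdot\nabla\sigma_*-\Delta X\cdot\nabla\mu_*-2\nabla X:\nabla^2\mu_*,\qquad
P_2h=2h\,dS_\Gamma-X\cdot\nabla\mu_* .
\]
Here $\mu_*$ and $\sigma_*$ are differentiated in each phase.

Taking $b=\ve\partial_iu$ in \eqref{tangent} shows that $\ve Eu\in\CC$, so $\tilde r_3\in\CC$. On $\Gamma$ we have $(\ve\partial_iu)^\inn=\nu_i\theta'(z+h_0)$, and hence
\[
(\ve Eu)^\inn=(\Delta X\cdot\nu+2\nabla X:\nabla\nu)\,\tilde u^\inn_z+\beta\,\tilde u^\inn_{zz}
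\]
with some $\beta$ independent of $z$. From $|\nu|=1$ we get $\Delta X\cdot\nu=\Delta_\Gamma h-|\nabla\nu|^2h$ and $\nabla X:\nabla\nu=|\nabla\nu|^2h$ on $\Gamma$. Since $\int\theta'\theta''dz=0$, the value of $\beta$ is irrelevant, and
\[
\int\tilde r_3^\inn\tilde u_z^\inn dz=\int r_3^\inn u_z^\inn dz-2m-2\gamma\big(\Delta_\Gamma h+|\nabla\nu|^2h\big).
\]
The new triple thus has order $k$. It is balanced if $(h,m,s)$ solves \eqref{linHS} with $F_i=-\langle r_i\rangle$ and $g=\frac12\int r_3^\inn u_z^\inn dz$. Lemma \ref{HS} provides such a solution.
\end{proof}

\subsection{Solving the linearized problem}\label{sec:lin}

\begin{proof}[Proof of Lemma \ref{HS}]
\underline{Step 1.} \emph{Reductions.} We take $m-\chi\,g\circ\pi+\gamma(1+|\nabla\nu|^2)H$ as the new unknown $m$. This changes $P_i$ and $F_i$ within their classes, and turns the third equation into
\[
h=\KK_tm:=\gamma^{-1}(1-\Delta_{\Gamma_t})^{-1}(m|_{\Gamma_t}).
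\]
We extend $\Gamma$, the coefficients and the $F_i$, with the same regularity, to an interval $[t_0,T]$ with $t_0<0$, in such a way that the $F_i$ vanish near $t_0$.

Let $\varphi_t:\Gamma_0\to\Gamma_t$ follow the normal trajectories. The maps
\[
x+r\nu(x,0)\longmapsto\varphi_t(x)+r\nu(\varphi_t(x),t),\qquad x\in\Gamma_0,\quad|r|\le2\delta,
\]
extend to a smooth family of diffeomorphisms of $\overline\Omega$: cut off their velocity field in $\Gamma(3\delta)$ and take its flow. We use these diffeomorphisms as coordinates, and denote the time derivative in these coordinates by a prime. The phases and the map $h\mapsto H$ become independent of $t$, while the metric depends smoothly on $t$. Moreover $\dot h=\KK_tm'+\KK_t'm$, and $s_t=s'+e\cdot\nabla s$ with a smooth vector field $e$.

\underline{Step 2.} \emph{Existence.} For $y=(m,s)\in\VV=H^1(\Omega)^2$ the first two equations take the form $\fb_t(y',\cdot)+\fa_t(y,\cdot)=F$, where
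\[
\fb_t(y,\tilde y)=2\int_{\Gamma_t}(\KK_tm)\tilde m+(s,\tilde s)=2\gamma(\KK_tm,\KK_t\tilde m)_{H^1(\Gamma_t)}+(s,\tilde s)
\]
and $\fa_t$ collects all other terms. Both forms depend smoothly on $t$. The identity $\KK_t'=(1-\Delta_{\Gamma_t})^{-1}(\Delta_{\Gamma_t})'\KK_t$ gives $\|\KK_t'm\|_{H^1(\Gamma_t)}\le C\|h\|_{H^1(\Gamma_t)}$. Hence $|\fb_t'(y,y)|\le C\fb_t(y,y)$.

A lower order operator satisfies $|(Ph,\phi)|\le C\|h\|_{H^1(\Gamma_t)}\|\phi\|_{H^1(\Omega)}$. To see this, integrate $c_1\phi\,\Delta H$ by parts in each phase; no boundary term appears because $\partial_\nu H=0$ on $\Sigma$. Every term of $\fa_t(y,y)$ other than $(Am,m)+(As,s)$ is therefore bounded by
\[
C\big(\|h\|_{H^1(\Gamma_t)}+\|s\|\big)\|y\|_\VV\le C\fb_t(y,y)^{1/2}\|y\|_\VV .
\]
So Lemma \ref{abstract} applies and gives a solution $y\in C^\infty([t_0,T];\VV)$.

\underline{Step 3.} \emph{Regularity.} For $i\ge1$ let $\mathcal H^i$ consist of the functions in $H^1(\Omega)$ which are of class $H^i$ in both phases. Let $\mathcal F^i$ consist of the sums $b+c\,dS_\Sigma$ with $b$ of class $H^{i-1}$ in both phases and $c$ of class $H^{i-1/2}$. The regularity theorem for Neumann and transmission problems \cite[Chapter 4]{Mc} says that $A:\mathcal H^{i+1}\to\mathcal F^i$ is an isomorphism. In our coordinates it depends smoothly on $t$, and hence so does its inverse.

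Suppose that $m,s\in C^\infty([t_0,T];\mathcal H^i)$. Then $h=\KK_tm$ is smooth in $t$ with values in $H^{i+3/2}(\Gamma_0)$. The equations show that $Am$ and $As$ are smooth in $t$ with values in $\mathcal F^i$. So $m,s\in C^\infty([t_0,T];\mathcal H^{i+1})$. By induction this holds for all $i$, which proves the lemma.
\end{proof}

\section{Construction of an approximate solution}\label{sec:con}

\begin{proof}[Proof of Theorem \ref{main}{\rm(1)}]
Lemma \ref{zero} gives a balanced approximate solution of order $0$. From a balanced one of order $k$, Proposition \ref{stepA} followed by Proposition \ref{stepB} gives a balanced one of order $k+1$.
\end{proof}

\begin{Remark}
Taylor's formula in $\ve$ for the profile, together with \eqref{size}, gives
\[
\Big\|u^A-\sum_{i=0}^{2\ell-1}\ve^iU^{(i)}\big(x,t,d/\ve\big)\Big\|_{C^\ell(Q)}\le C\ve^\ell ,
\]
and likewise for $\mu^A$ and $\sigma^A$. The $U^{(i)}$ do not depend on $\ve$ and converge exponentially as $z\to\pm\infty$. So Theorem \ref{main} also holds with these finite matched expansions.
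\end{Remark}

\begin{Remark}
Theorem \ref{main}(2) applies in particular to the expansion chosen in \cite[Section 5]{FTW}. The glued triple defined there lies in $\CC^3$, satisfies (i) and (ii), and has residuals which lie in $\ve^{-2}\CC$ and are uniformly $O(\ve^{k-1})$. By repeated use of Lemma \ref{calculus}(1) the residuals lie in $\ve^{k-1}\CC$, so the triple has order $k-1$ in our sense. The final adjustment made there is $O(\ve^{k-2-\ell})$ in $C^\ell(Q)$ and does not affect the estimate for large $k$.
\end{Remark}

\section{Appendix}

The following is a smooth version of a standard existence theorem for implicit evolution equations; compare \cite[Chapter III]{Sh}.

\begin{Lemma}\label{abstract}
Let $\VV$ be a Hilbert space, and let $\fa_t,\fb_t$ be bounded bilinear forms on $\VV$ which depend smoothly, in norm, on $t\in[t_0,T]$. Assume that $\fb_t$ is symmetric and nonnegative, and that for some $c,C>0$
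\[
|\fb_t'(y,y)|\le C\fb_t(y,y),\qquad\fa_t(y,y)\ge c\|y\|_\VV^2-C\fb_t(y,y).
\]
If $F\in C^\infty([t_0,T];\VV')$ vanishes near $t_0$, then $\fb_t(y',\cdot)+\fa_t(y,\cdot)=F$ has a solution $y\in C^\infty([t_0,T];\VV)$ which vanishes near $t_0$.
\end{Lemma}

\begin{proof}
Replace $\fb_t$ by $\fb_t^\tau=\fb_t+\tau(\cdot,\cdot)_\VV$ with $\tau>0$. The equation becomes a linear ordinary differential equation in $\VV$ with smooth coefficients. Its solution with $y(t_0)=0$ is smooth and vanishes as long as $F$ does. Differentiate the equation $l$ times and test with $y^{(l)}$. The terms containing no derivative of $y$ of order less than $l$ add up to
\[
\tfrac12\tfrac{d}{dt}\fb_t^\tau(y^{(l)},y^{(l)})+\big(l-\tfrac12\big)\fb_t'(y^{(l)},y^{(l)})+\fa_t(y^{(l)},y^{(l)}).
\]
By Young's inequality, with $C_l$ independent of $\tau$,
\[
\frac d{dt}\fb_t^\tau(y^{(l)},y^{(l)})+c\|y^{(l)}\|_\VV^2\le
C_l\Big(\fb_t^\tau(y^{(l)},y^{(l)})+\|F^{(l)}\|_{\VV'}^2+\sum_{i<l}\|y^{(i)}\|_\VV^2\Big).
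\]
Gronwall's inequality and induction on $l$ bound $y$ in every $H^l(t_0,T;\VV)$, uniformly in $\tau$. A weak limit along a sequence $\tau\to0$ is the required solution.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFLM} H. Abels, M. Fei, Y. Liu and M. Moser, \emph{Higher order convergence for the sharp interface limit of 3D Navier--Stokes/Allen--Cahn systems}, arXiv:2606.30532.

\bibitem{AM} H. Abels and A. Marquardt, \emph{Sharp interface limit of a Stokes/Cahn--Hilliard system, Part II: Approximate solutions}, arXiv:2003.14267.

\bibitem{ABC} N. D. Alikakos, P. W. Bates and X. Chen, \emph{Convergence of the Cahn--Hilliard equation to the Hele--Shaw model}, Arch. Rational Mech. Anal. 128 (1994), 165--205.

\bibitem{AC} L. Ambrosio and X. Cabr\'e, \emph{Entire solutions of semilinear elliptic equations in $\RR^3$ and a conjecture of De Giorgi}, J. Amer. Math. Soc. 13 (2000), 725--739.

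\bibitem{CCO} E. A. Carlen, M. C. Carvalho and E. Orlandi, \emph{Approximate solutions of the Cahn--Hilliard equation via corrections to the Mullins--Sekerka motion}, Arch. Ration. Mech. Anal. 178 (2005), 1--55.

\bibitem{C92} X. Chen, \emph{Generation and propagation of interfaces for reaction-diffusion equations}, J. Differential Equations 96 (1992), 116--141.

\bibitem{C} X. Chen, \emph{Spectrum for the Allen--Cahn, Cahn--Hilliard, and phase-field equations for generic interfaces}, Comm. Partial Differential Equations 19 (1994), 1371--1395.

\bibitem{CHL} X. Chen, D. Hilhorst and E. Logak, \emph{Mass conserving Allen--Cahn equation and volume preserving mean curvature flow}, Interfaces Free Bound. 12 (2010), 527--549.

\bibitem{dMS} P. de Mottoni and M. Schatzman, \emph{Geometrical evolution of developed interfaces}, Trans. Amer. Math. Soc. 347 (1995), 1533--1589.

\bibitem{FTW} M. Fei, T. Tao and W. Wang, \emph{Sharp interface limit of a diffuse interface model for tumor-growth}, arXiv:1708.07468.

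\bibitem{FLS} J. Fischer, T. Laux and T. M. Simon, \emph{Convergence rates of the Allen--Cahn equation to mean curvature flow: a short proof based on relative entropies}, SIAM J. Math. Anal. 52 (2020), 6222--6233.

\bibitem{G} D. Grieser, \emph{Scales, blow-up and quasimode constructions}, arXiv:1607.04171.

\bibitem{Gu} O. Gu\`es, \emph{D\'eveloppement asymptotique de solutions exactes de syst\`emes hyperboliques quasilin\'eaires}, Asymptotic Anal. 6 (1993), 241--269.

\bibitem{H} E. Hanzawa, \emph{Classical solutions of the Stefan problem}, T\^ohoku Math. J. 33 (1981), 297--335.

\bibitem{HKNZ} D. Hilhorst, J. Kampmann, T. N. Nguyen and K. G. van der Zee, \emph{Formal asymptotic limit of a diffuse-interface tumor-growth model}, Math. Models Methods Appl. Sci. 25 (2015), no. 6.

\bibitem{Mc} W. McLean, \emph{Strongly Elliptic Systems and Boundary Integral Equations}, Cambridge University Press, 2000.

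\bibitem{MR} S. Melchionna and E. Rocca, \emph{Varifold solutions of a sharp interface limit of a diffuse interface model for tumor growth}, Interfaces Free Bound. 19 (2017), 571--590.

\bibitem{RR} F. Riva and E. Rocca, \emph{A rigorous approach to the sharp interface limit for phase-field models of tumor growth}, SIAM J. Math. Anal. 57 (2025), 65--94.

\bibitem{RS} E. Rocca and R. Scala, \emph{A rigorous sharp interface limit of a diffuse interface model related to tumor growth}, J. Nonlinear Sci. 27 (2017), 847--872.

\bibitem{Se} R. T. Seeley, \emph{Extension of $C^\infty$ functions defined in a half space}, Proc. Amer. Math. Soc. 15 (1964), 625--626.

\bibitem{Sh} R. E. Showalter, \emph{Monotone Operators in Banach Space and Nonlinear Partial Differential Equations}, American Mathematical Society, 1997.

\end{thebibliography}
\end{document}
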